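\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\Emb}{\mathfrak{Emb}}
\newcommand{\CStr}{\mathfrak{C}Str}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Parametric gluing of tight contact structures]{A short proof of the parametric gluing theorem for tight contact structures}
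\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez, Mart\'inez-Aguinaga and Presas described spaces of convex disks and spheres in tight contact $3$-manifolds, and deduced that contact $0$-, $1$- and $3$-handles leave the weak homotopy type of the space of tight contact structures unchanged. We give a simpler proof of these theorems.

As in the original, the starting point is the Eliashberg--Mishachev theorem for the ball. We apply it directly to a tubular neighborhood of a disk and conclude by induction over skeleta. The deduction uses no microfibration and no computation of a diffeomorphism or contactomorphism group. The theorem on spheres follows from the theorem on disks, and the $3$-handle case follows from a dilation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Tight contact structures are usually classified by cutting along convex surfaces \cite{Gir91,Hon,Col97} until only balls remain, where Eliashberg's uniqueness theorem \cite{Eli92} applies. For families of contact structures, the ball was settled by Eliashberg and Mishachev \cite{EM}. The cutting step is delicate, because a generic family of surfaces can have members that are not convex.

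Fern\'andez, Mart\'inez-Aguinaga and Presas \cite{FMP} carried out this step for disks and spheres with their embedding microfibration method. This article gives a simpler proof of their three main theorems, which we now state.

\subsection{Spaces of convex surfaces}

Let $(M,\xi)$ be a compact tight contact $3$-manifold. Let $e:S\to M$ be a convex embedding with characteristic foliation $\F=e^*\xi$. We write $\Emb(S,M)$ for the space of embeddings equal to $e$ near $\partial S$, and $\Emb((S,\F),(M,\xi))$ for the subspace of those that induce $\F$.

\subsubsection{Disks with Legendrian boundary}

\begin{theorem}\label{thm:disks}
Suppose that $S=\D^2$ and that $\Lambda=e(\partial\D^2)$ is Legendrian with $\tb(\Lambda)+|\rot(\Lambda)|=-1$. Then
\[\Emb((\D^2,\F),(M,\xi))\hookrightarrow\Emb(\D^2,M)\]
is a weak homotopy equivalence.
\end{theorem}

As in \cite{FMP}, each disk of a family can be kept in an arbitrarily small neighborhood of its initial position; see Remark \ref{rem:small}.

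\subsubsection{Spheres}

\begin{theorem}\label{thm:spheres}
Suppose that $S=\NS^2$. For all $k\geq1$,
\[\pi_k\big(\Emb(\NS^2,M),\Emb((\NS^2,\F),(M,\xi))\big)\cong\pi_k(\SO(3),\U(1)).\]
\end{theorem}

\subsection{The gluing theorem}

\begin{theorem}\label{thm:gluingintro}
Suppose that $\partial M$ is convex. Attaching a contact handle of index $0$, $1$ or $3$ to $M$ induces a weak homotopy equivalence of spaces of tight contact structures. In index $3$, the structures on the resulting manifold are required to be fixed near one point of the attaching sphere.
\end{theorem}

The precise statement is Theorem \ref{thm:gluing}.

\begin{remark}
The case of index $0$ is the Eliashberg--Mishachev theorem itself. Like \cite{FMP}, we quote it, and it is our only input about families beyond Gray stability and isotopy extension. Its proof in \cite{EM} uses Hatcher's theorem \cite{Hat} and a microfibration argument. Our simplification concerns the passage from the ball to an arbitrary tight manifold, where neither tool is needed again.
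\end{remark}

\subsection{The argument and earlier work}

The proof in \cite{FMP} rests on a general criterion for embedding spaces, obtained from the microfibration lemma of Gromov and Weiss \cite{Wei}. The criterion is checked for disks by using Hatcher's theorem on $\Diff(\D^3)$. It is checked again for spheres by computing the diffeomorphism and contactomorphism groups of $\NS^2\times[-1,1]$. A further fibration argument then treats the handles. The later accounts \cite{FME,FM,Fer} use the same method.

We rely on one identity instead. For an open set $U$ containing a surface $\Sigma$, the following two pairs have the same relative homotopy groups (Lemma \ref{lem:exchange}):
\begin{gather*}
(\text{surfaces in }U,\ \text{those with foliation }\F),\\
(\text{tight structures on }U,\ \text{those fixed near }\Sigma).
\end{gather*}
If $U$ is a tube around a disk, then $U$ is one ball and $U\setminus\Sigma$ is two. Both spaces in the second pair are therefore weakly contractible, and Theorem \ref{thm:disks} holds inside $U$. A short induction removes the restriction to $U$. Read in the other direction, the identity then says that cutting along a disk with $\tb=-1$ preserves the weak homotopy type of the space of tight structures. This handles $1$-handles, and also spheres, since a sphere is a union of two such disks.

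Several ideas are borrowed. The plan of combining density of convex surfaces with a statement in a ball is that of \cite{FMP}, where it is traced to Colin's discretization \cite{Col97}. Isotopy extension is also used in \cite{FMP} to pass from surfaces to contact structures. The fibrations are those of Giroux and Massot \cite{GM}. The induction is the classical one behind McCord's theorem on open covers \cite{McC}. What is new here is the direct use of the identity in a tube, and the resulting treatment of spheres and $3$-handles. We do not revisit the applications given in \cite{FMP}.

\subsection{Outline}

Sections \ref{sec:basics} and \ref{sec:EM} collect standard material, with proofs where we need a particular relative form. Section \ref{sec:method} contains the main argument. Theorems \ref{thm:disks} and \ref{thm:spheres} are deduced in Section \ref{sec:surfaces}, and the gluing theorem in Section \ref{sec:handles}.

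\medskip
\noindent\textbf{Notation and conventions.}
Contact structures are positive and cooriented. The characteristic foliation of an embedding $j$ in $\ker\alpha$ is the class of $j^*\alpha$ modulo positive functions. Interiors of surfaces are mapped into the interior $\mathring M$. Families have compact parameter spaces and are continuous in the $C^\infty$ topology. A condition imposed on a family near a set is understood to hold on a neighborhood independent of the parameter.

For an open set $W\subseteq M$, we put
\[\E(W)=\{j\in\Emb(S,M): j(\mathring S)\subseteq W\},\qquad
\E_\F(W)=\{j\in\E(W): j^*\xi=\F\}.\]
For an open set $U\subseteq\mathring M$, we let $\T(U)$ be the space of tight contact structures on $M$ that equal $\xi$ outside a compact subset of $U$. Thus, if $A$ is closed in $U$, then $\T(U\setminus A)$ consists of the members of $\T(U)$ that equal $\xi$ near $A$. The path component of $\xi$ in $\T(\mathring M)$ is denoted by $\CStr(M,\xi)$.

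To show that an inclusion $X\subseteq Y$ is a weak equivalence, it suffices to deform every map $(\D^k,\partial\D^k)\to(Y,X)$ into $X$ through maps of pairs.

\section{Basics}\label{sec:basics}

\subsection{Convex surfaces}

Write a $1$-form on $S\times\R$ as $\alpha=\beta+u\,dt$, where $\beta$ and $u$ are a $1$-form and a function on $S$, possibly depending on $t$. With $d\beta$ and $du$ taken along $S$,
\begin{equation}\label{eq:contact}
\alpha\wedge d\alpha=\big(u\,d\beta+\beta\wedge(du-\partial_t\beta)\big)\wedge dt.
\end{equation}
A compact surface $S\subseteq M$, closed or with Legendrian boundary, is \emph{convex} if it has an \emph{invariant neighborhood} $S\times(-\eps,\eps)\subseteq M$, in which $\xi=\ker(\beta+u\,dt)$ with $\beta$ and $u$ independent of $t$. Its dividing set is $\Gamma=\{u=0\}$, and $S_\pm=\{\pm u>0\}$. We use the following classical results about a single surface.

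\begin{theorem}\label{thm:classical}\leavevmode
\begin{itemize}
\item[(i)] \textup{\cite[Proposition 3.1]{Hon}} Suppose that a disk has a boundary collar $\{t=0\}$ in coordinates where the contact form is $\sin(n\theta)\,dr+\cos(n\theta)\,dt$, with $n\geq1$ and boundary $\{r=0\}$. A $C^\infty$-small perturbation fixing the collar makes the disk convex, with a transverse contact vector field equal to $\partial_t$ near the boundary.
\item[(ii)] \textup{\cite{Gir01,Hon}} In a tight manifold, the dividing set of a convex sphere is connected, and that of a convex disk has no closed component.
\item[(iii)] \textup{\cite{Kan}} The boundary of a convex disk $S$ has $\tb=-\frac12\#(\Gamma\cap\partial S)$ and $\rot=\chi(S_+)-\chi(S_-)$.
\item[(iv)] \textup{\cite[\S3]{Hon}} If $S$ is a convex sphere with connected dividing set, some graph in $S\times\R$ contains a Legendrian circle crossing its dividing set exactly twice.
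\item[(v)] \textup{\cite{Eli92}} The Euler class of a tight contact structure vanishes on embedded spheres.
\end{itemize}
\end{theorem}

By surgery along innermost circles, two embedded disks with the same boundary differ in homology by a sum of embedded spheres. So (v) shows that $\rot(\Lambda)$ is the same for all disks in $\Emb(\D^2,M)$.

The next lemma, which goes back to Giroux \cite{Gir91}, allows us to take invariant neighborhoods of the form $S\times\R$.

\begin{lemma}\label{lem:squeeze}
For an invariant structure on $S\times\R$ and any $\eps>0$, there is a contact embedding $S\times\R\to S\times(-\eps,\eps)$ that is the identity near $S\times\{0\}$ and preserves $\partial S\times\R$.
\end{lemma}

\begin{proof}
Let $\omega=u\,d\beta+\beta\wedge du>0$, and define $Y$ by $\iota_Y\omega=\beta$. This vector field is tangent to $\partial S$. We have $\beta(Y)=0$ and $u\,\iota_Yd\beta=(1+Yu)\beta$, so the flow $\phi_s$ of $uY$ multiplies $\beta/u$ by $e^s$. Choose a diffeomorphism $\tau:\R\to(-\eps,\eps)$ equal to the identity near $0$. The map $(x,t)\mapsto(\phi_{\log\tau'(t)}(x),\tau(t))$ multiplies $\beta/u+dt$ by $\tau'(t)$ where $u\neq0$. By continuity, it is contact everywhere.
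\end{proof}

We also need the existence of one disk with foliation $\F$. This known consequence of Giroux's approximation and realization arguments is used in \cite{FMP} as well. We include the proof because the germ along the boundary has to stay fixed.

\begin{lemma}\label{lem:exist}
Let $e$ be as in Theorem \ref{thm:disks}, with invariant neighborhood $N=\D^2\times(-\eps,\eps)$. Let $\eta$ be a tight structure on $N$ equal to $\xi$ on $O\times(-\eps,\eps)$, where $O$ is a neighborhood of $\partial\D^2$. Assume that $\eta$ and $\xi$ give $\Lambda$ the same rotation number; this is automatic if $\tb(\Lambda)=-1$. Then $e$ is isotopic in $\E(\mathring N)$ to an embedding $j$ with $j^*\eta=\F$.
\end{lemma}

\begin{proof}
Put $n=-\tb(\Lambda)$.

\emph{Approximation.} We first create a collar to which Theorem \ref{thm:classical}(i) applies. The curve $\Gamma$ is transverse to $\partial\D^2$. After rescaling the form $\alpha=\beta+u\,dt$, we can therefore choose oriented collar coordinates $(\theta,r)$ in $O$ with $u=\cos n\theta$. Let $\beta_*=\sin(n\theta)\,dr$. Fix a cutoff $\rho(t)$ equal to $1$ near $0$. For small $\delta$, choose a cutoff $\lambda(r)$ supported in $(0,\delta)$, equal to $1$ on some interval, with $|r\lambda'|\leq\delta$. This is possible since $\int_0^\delta dr/r=\infty$. Set
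\[\alpha_s=\alpha+\kappa\,(\beta_*-\beta),\qquad \kappa=s\lambda\rho,\quad s\in[0,1].\]
By \eqref{eq:contact}, the coefficient of $dt$ in $\alpha_s\wedge d\alpha_s$ is
\[(1-\kappa)\,\omega+\kappa\,n\,d\theta\wedge dr+s\,(u\rho\lambda'-\lambda\rho'\sin n\theta)\,\beta\wedge dr,\]
where $\omega=u\,d\beta+\beta\wedge du$. Since $\Lambda$ is Legendrian, $\beta\wedge dr=O(r)$, and the last term is $O(\delta)$. So the forms $\alpha_s$ are contact. By Gray stability, we may replace $\eta$ with $\ker\alpha_1$ over the collar.

Now apply Theorem \ref{thm:classical}(i) to a subdisk whose collar lies in $\{\lambda=1\}$, and keep the transverse field $\partial_t$ on the outer annulus. The whole disk becomes convex. It has an invariant neighborhood $N'\subseteq N$ whose form $\beta'+u'dt$ equals $\beta+u\,dt$ near the boundary.

\emph{The dividing set.} By Theorem \ref{thm:classical}(ii) and (iii), the set $\{u'=0\}$ consists of $n$ arcs. They cut the disk into $n+1$ regions, and the numbers of positive and negative regions differ by $|\rot(\Lambda)|=n-1$. So one sign occurs exactly once, and each arc cuts off one boundary segment of the other sign. The same is true of $\{u=0\}$, with the same signs. The two dividing sets are thus isotopic relative to a neighborhood of the boundary. After an isotopy of the parametrization and a rescaling, we have $u'=u$.

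\emph{Realization.} The forms $(1-s)\beta'+s\beta+u\,dt$ on $\D^2\times\R$ are contact, by \eqref{eq:contact}. Their Gray vector field is independent of $t$ and vanishes near $\partial\D^2\times\R$, so it is complete. The resulting isotopy takes $\D^2\times\{0\}$ to a disk on which $\beta'+u\,dt$ induces $\F$. Lemma \ref{lem:squeeze} places this isotopy inside $N'$.
\end{proof}

\subsection{Fibrations and germs}

Let $U\subseteq\mathring M$ be open and disjoint from $e(\partial S)$. Let $G(U)$ be the identity component of the group of diffeomorphisms compactly supported in $U$.

\begin{theorem}[Gray \cite{Gra}, Cerf \cite{Cer}, Palais \cite{Pal}; see \cite{GM}]\label{thm:fibrations}
For every $j\in\E(U)$, the maps
\[G(U)\to\T(U),\quad g\mapsto g^*\xi,\qquad\text{and}\qquad G(U)\to\E(U),\quad g\mapsto g\circ j,\]
are Serre fibrations.
\end{theorem}

Let $\Sigma$ be a point of $U$ or a properly embedded oriented surface in $U$. Write $\T_\Sigma(U)\subseteq\T(U)$ for the structures that have, respectively, the same cooriented plane or the same characteristic foliation as $\xi$ on $\Sigma$. The following lemma is the parametric form of Darboux's theorem and of Giroux's theorem that a characteristic foliation determines a germ \cite{Gir91}.

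\begin{lemma}\label{lem:germ}
The inclusion $\T(U\setminus\Sigma)\subseteq\T_\Sigma(U)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $\xi=\ker\alpha$, and let $\eta_z=\ker\alpha_z$ be a family in $\T_\Sigma(U)$. Rescale so that $\alpha_z=\alpha$ at the point, or on $T\Sigma$. (In the second case, the factor is continuous in $z$. Indeed, $d\alpha|_{T\Sigma}\neq0$ at singular points, so locally some coefficient of $\alpha|_{T\Sigma}$ is either nowhere zero or a coordinate, and we can divide by it.)

By \eqref{eq:contact}, the forms $\alpha_{z,s}=(1-s)\alpha_z+s\alpha$ are contact near $\Sigma$. Their Gray vector field $X\in\ker\alpha_{z,s}$ is determined by the equation $\iota_Xd\alpha_{z,s}=\alpha_z-\alpha$ on $\ker\alpha_{z,s}$. It vanishes wherever $\eta_z=\xi$. If $\Sigma$ is a surface, the right side vanishes on $T\Sigma$. Hence $X$ is zero at singular points and tangent to the characteristic foliation at the other points of $\Sigma$.

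Cut off $X$ away from $\Sigma$. Its flow preserves $\Sigma$ and pushes $\eta_z$ forward to a structure equal to $\ker\alpha_{z,s}$ near $\Sigma$. This deforms the family within $\T_\Sigma(U)$ into $\T(U\setminus\Sigma)$. Members that were equal to $\xi$ near $\Sigma$ remain so.
\end{proof}

For $p\in\mathring M$, the map $\eta\mapsto\eta_p$ from $\T(\mathring M)$ to the sphere of cooriented planes at $p$ is a fibration, since we can rotate a neighborhood of $p$. Its fiber is $\T_p(\mathring M)$. So Lemma \ref{lem:germ} gives the known isomorphism (compare \cite{FME})
\begin{equation}\label{eq:point}
\pi_k\big(\T(\mathring M),\T(\mathring M\setminus p)\big)\cong\pi_k(\NS^2),\qquad k\geq1.
\end{equation}

Finally, contact flows let us discard collars.

\begin{lemma}\label{lem:push}
Let $U_0\subseteq U\subseteq\mathring M$ be open. Suppose that a contact vector field on $U$ has a flow $\psi_s$ defined for all $s\geq0$, that $\psi_s(U_0)\subseteq U_0$, and that every compact subset of $U$ is eventually carried into $U_0$. Then $\T(U_0)\subseteq\T(U)$ is a weak equivalence.
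\end{lemma}

\begin{proof}
Deform a family $\eta_z$ to $(\psi_s)_*\eta_z$, extended by $\xi$ outside $\psi_s(U)$. Tightness is preserved by Gray stability. The deformation preserves $\T(U_0)$, and lies in it for large $s$.
\end{proof}

\section{The theorem of Eliashberg and Mishachev}\label{sec:EM}

\subsection{Tight structures on open balls}

\begin{theorem}\label{thm:EM}\leavevmode
\begin{itemize}
\item[(i)] \textup{(Eliashberg \cite{Eli92,Eli93})} Every tight contact structure on $\R^3$ is diffeomorphic to $\xi_{\std}=\ker(dz-y\,dx)$.
\item[(ii)] \textup{(Eliashberg--Mishachev \cite[Theorem 1.1]{EM})} The tight contact structures on $\R^3$ that equal $\xi_{\std}$ at infinity form a contractible space.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:balls}
If $U\subseteq\mathring M$ is a finite disjoint union of open balls, then $\T(U)$ is weakly contractible.
\end{corollary}

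\begin{proof}
Consider the structures that are tight on $U$ and equal to $\xi$ outside a compact subset of $U$. By Theorem \ref{thm:EM}, they form a weakly contractible space. In particular, all of them are isotopic to $\xi$, hence tight on $M$. So this space is $\T(U)$.
\end{proof}

\subsection{Shrinking a disk to a point}

The next lemma is a version of the contact Alexander trick. It uses only part (i) of Theorem \ref{thm:EM}.

\begin{lemma}\label{lem:shrink}
Let $A\subseteq\mathring M$ be an embedded closed disk of dimension $2$ or $3$, and let $p\in A$. Then $\T(\mathring M\setminus A)\subseteq\T(\mathring M\setminus p)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Take a family $\eta_w$, $w\in\D^k$, equal to $\xi$ on a neighborhood $O$ of $p$. Assume that for $w\in\partial\D^k$ it equals $\xi$ on an open ball $B\supseteq A$. Identify $(B,\xi,p)$ with $(\R^3,\xi_{\std},0)$. Let $\psi_s$ be the flow of a contact vector field that is compactly supported in $B$ and equal to $-(x\partial_x+y\partial_y+2z\partial_z)$ on a round ball centered at $0$ and containing $A$.

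The structures $\psi_s^*\eta_w$ equal $\xi$ near $p$, and they do not depend on $s$ when $w\in\partial\D^k$. For large $s$ we have $\psi_s(A)\subseteq O$, so they equal $\xi$ near $A$.
\end{proof}

\section{The tube method}\label{sec:method}

\subsection{Exchanging surfaces and contact structures}

\begin{lemma}\label{lem:exchange}
Let $S$ be a disk or a sphere. Let $U\subseteq\mathring M$ be open and disjoint from $e(\partial S)$, and let $j\in\E_\F(U)$. For all $k\geq1$,
\[\pi_k\big(\E(U),\E_\F(U);j\big)\cong\pi_k\big(\T(U),\T(U\setminus j(S));\xi\big).\]
\end{lemma}

\begin{proof}
Put $\Sigma=j(\mathring S)$. Since $(g\circ j)^*\xi=j^*(g^*\xi)$, the subspaces $\E_\F(U)$ and $\T_\Sigma(U)$ have the same preimage $G_\F\subseteq G(U)$ under the two fibrations of Theorem \ref{thm:fibrations}. Hence
\[\pi_k(\E(U),\E_\F(U))\cong\pi_k(G(U),G_\F)\cong\pi_k(\T(U),\T_\Sigma(U)).\]
Lemma \ref{lem:germ} replaces $\T_\Sigma(U)$ with $\T(U\setminus\Sigma)$.
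\end{proof}

\subsection{Disks in a tube}

For the rest of this section, $e$ is as in Theorem \ref{thm:disks}, and we fix an invariant neighborhood of it. Every $j\in\Emb(\D^2,M)$ extends, for small $\eps$, to an embedding $J:\D^2\times(-\eps,\eps)\to M$ that agrees with the invariant neighborhood on $O\times(-\eps,\eps)$, for some neighborhood $O$ of $\partial\D^2$. We call
\[U=J\big(\mathring\D^2\times(-\eps,\eps)\big)\]
a \emph{tube} around $j$. It is an open ball disjoint from $\Lambda$, and $j$ cuts it into two open balls.

Call an open set $W\subseteq M$ \emph{thick} if it contains $(O\setminus\partial\D^2)\times(-\eps,\eps)$ for some $O$ and $\eps$. Tubes are thick, and so are finite intersections of thick sets. If $W$ is thick and $j\in\E(W)$, then decreasing $\eps$ gives a tube around $j$ inside $W$.

\begin{lemma}\label{lem:tube}
Let $U$ be a tube around $j$, and let $P$ be the path component of $j$ in $\E(U)$. Then $P\cap\E_\F(U)\subseteq P$ is a weak equivalence.
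\end{lemma}

\begin{proof}
Lemma \ref{lem:exist}, applied to $J^*\xi$, gives some $j'\in P\cap\E_\F(U)$. By isotopy extension, $U\setminus j'(\D^2)$ is again a union of two open balls. So $\T(U)$ and $\T(U\setminus j'(\D^2))$ are weakly contractible, by Corollary \ref{cor:balls}. By Lemma \ref{lem:exchange}, all relative homotopy groups of $(\E(U),\E_\F(U))$ at $j'$ vanish.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop:main}
Let $(K,L)$ be a pair of finite simplicial complexes. Let $j_z\in\Emb(\D^2,M)$, $z\in K$, be a family that induces $\F$ for $z\in L$. Suppose given finitely many closed sets $C_i\subseteq K$ and thick sets $W_i$, with $j_z\in\E(W_i)$ for $z\in C_i$.

Then there is a homotopy $j_{z,s}$, constant on $L$, from $j_z$ to a family that induces $\F$, such that $j_{z,s}\in\E(W_i)$ whenever $z\in C_i$.
\end{proposition}

\begin{proof}
We argue by induction on $n=\dim K$, starting from $K=\emptyset$.

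For each $z\in K$, choose a tube $U_z$ around $j_z$ that is contained in every $W_i$ with $z\in C_i$. Then choose a connected open neighborhood $O_z$ of $z$ that the family maps into $\E(U_z)$ and that misses every $C_i$ not containing $z$. Subdivide $K$ until each simplex lies in some $O_z$. For each $n$-simplex $\sigma$, choose such a $z$ and put $U_\sigma=U_z$. Note that $U_\sigma\subseteq W_i$ whenever $\sigma$ meets $C_i$.

Apply the induction hypothesis to the $(n-1)$-skeleton, keeping the given constraints and adding the constraint $(\partial\sigma,U_\sigma)$ for each $n$-simplex $\sigma$. It remains to extend the homotopy over each $\sigma$. If $\sigma\subseteq L$, use the constant homotopy. Otherwise, we have a map
\[(\sigma\times\{0\})\cup(\partial\sigma\times[0,1])\longrightarrow\E(U_\sigma)\]
into the path component of $j_z$, which sends $\partial\sigma\times\{1\}$ into $\E_\F(U_\sigma)$. By Lemma \ref{lem:tube}, it extends to a map $\sigma\times[0,1]\to\E(U_\sigma)$ sending $\sigma\times\{1\}$ into $\E_\F(U_\sigma)$. The extension respects the constraints, by the choice of $U_\sigma$.
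\end{proof}

\section{Convex disks and spheres in a tight manifold}\label{sec:surfaces}

\subsection{Disks}

\begin{proof}[Proof of Theorem \ref{thm:disks}]
Apply Proposition \ref{prop:main} to $(K,L)=(\D^k,\partial\D^k)$, with no constraints.
\end{proof}

\begin{remark}\label{rem:small}
Given $\delta>0$, cover $K$ by closed sets $C_i$ on which $j_z$ is uniformly less than $\delta/2$ away from some $j_{z_i}$. Let $W_i$ be the open $\delta/2$-neighborhood of $j_{z_i}(\D^2)$. Proposition \ref{prop:main} then keeps $j_{z,s}(\D^2)$ within distance $\delta$ of $j_z(\D^2)$.
\end{remark}

\begin{corollary}\label{cor:cut}
Let $D=e(\D^2)$ be a convex disk with Legendrian boundary and $\tb=-1$. Let $V\subseteq\mathring M\setminus\partial D$ be a thick open set containing $\mathring D$. Then $\T(V\setminus D)\subseteq\T(V)$ is a weak equivalence.
\end{corollary}

\begin{proof}
Any $\eta\in\T(V)$ equals $\xi$ near $\partial D$. So Lemma \ref{lem:exist} applies to $\eta$ in a thin invariant neighborhood of $D$, whose interior lies in $V$. Extend the resulting isotopy to $V$ and pull $\eta$ back along it. This joins $\eta$ to $\T_{\mathring D}(V)$, and hence, by Lemma \ref{lem:germ}, to $\T(V\setminus D)$. Thus the inclusion is onto on $\pi_0$.

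Now let $\eta\in\T(V\setminus D)$. Then $D$ is convex for $\eta$, so Section \ref{sec:method} applies to $(M,\eta)$. Proposition \ref{prop:main}, with the single constraint $(K,V)$, shows that $\E_\F(V)\subseteq\E(V)$ is a weak equivalence. By Lemma \ref{lem:exchange}, all relative homotopy groups of $(\T(V),\T(V\setminus D))$ at $\eta$ vanish.
\end{proof}

\subsection{Spheres}

\begin{proposition}\label{prop:sphere}
Let $S\subseteq\mathring M$ be a convex sphere, and let $p\in S$. Then $\T(\mathring M\setminus S)\subseteq\T(\mathring M\setminus p)$ is a weak equivalence.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:classical}(ii)--(iv), an invariant neighborhood $S\times\R$ contains a graph $S'=D_1\cup D_2$, where $D_1$ and $D_2$ are convex disks with a common Legendrian boundary of $\tb=-1$. After a vertical translation and relabeling, we may assume that $p\in D_1$. The inclusions
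\[\T(\mathring M\setminus S')\subseteq\T(\mathring M\setminus D_1)\subseteq\T(\mathring M\setminus p)\]
are weak equivalences. For the first, apply Corollary \ref{cor:cut} to $D_2$ and $V=\mathring M\setminus D_1$. The second is Lemma \ref{lem:shrink}.

To pass from $S'$ to $S$, choose a slab $N=S\times[-R,R]$ containing $S'$ in its interior. On the complement of either sphere, take the contact vector field equal to $\partial_t$ above the sphere and to $-\partial_t$ below it, and cut off its Hamiltonian outside a neighborhood of $N$. By Lemma \ref{lem:push}, the inclusions of $\T(\mathring M\setminus N)$ into $\T(\mathring M\setminus S)$ and into $\T(\mathring M\setminus S')$ are weak equivalences. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Identify $S$ with $e(\NS^2)$, and let $p\in S$ be a singular point of $\F$. Lemma \ref{lem:exchange}, Proposition \ref{prop:sphere} and \eqref{eq:point} give
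\begin{align*}
\pi_k\big(\E(\mathring M),\E_\F(\mathring M)\big)
&\cong\pi_k\big(\T(\mathring M),\T(\mathring M\setminus S)\big)\\
&\cong\pi_k\big(\T(\mathring M),\T(\mathring M\setminus p)\big)
\cong\pi_k(\NS^2)\cong\pi_k(\SO(3),\U(1)).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The isomorphism sends a family $g\circ e$ to the family of planes $(g^*\xi)_p$. It therefore records the position of $\xi$ relative to the $1$-jet of the embedding at one point, as in \cite{FMP}.
\end{remark}

\section{Contact handle attachments}\label{sec:handles}

\subsection{The attachment maps}

Let $(M,\xi)$ be tight with convex boundary. We recall the constructions used in \cite{FMP}. A $0$-handle $H^0$ is a disjoint Darboux ball. A $3$-handle $H^3$ is a Darboux ball that caps off a spherical boundary component. A $1$-handle $H^1=D\times[-1,1]$ is an invariant neighborhood of a convex disk $D$ with Legendrian boundary and $\tb=-1$. Its ends are glued to two disjoint disks in $\partial M$ by means of an invariant collar of $\partial M$, and the corners are rounded in that collar as in \cite{Hon}.

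In each case, write $(M',\xi')$ for the result. These operations preserve tightness. In index $0$ this is the tightness of the Darboux ball. In index $3$, an overtwisted disk could be moved off the ball by a contact isotopy. In index $1$ it is Colin's theorem \cite{Col97,Col99}.

From now on, the spaces $\T(\cdot)$ are formed in $(M',\xi')$. Extension over the handle identifies the tight structures on $M$, fixed near $\partial M$, with $\T(\mathring M)$. The inclusion $\T(\mathring M)\subseteq\T(\mathring M')$ restricts to the attachment map
\[\CH_i:\CStr(M,\xi)\longrightarrow\CStr(M',\xi'),\qquad i\in\{0,1,3\}.\]

\subsection{Proof of the gluing theorem}

\begin{theorem}\label{thm:gluing}\leavevmode
\begin{itemize}
\item[(i)] In index $i=0$ or $1$, the inclusion $\T(\mathring M)\subseteq\T(\mathring M')$ is a weak equivalence. In particular, so is $\CH_i$.
\item[(ii)] In index $3$, let $p\in\partial H^3$. The inclusion $\T(\mathring M)\subseteq\T(\mathring M'\setminus p)$ is a weak equivalence. In particular, $\CH_3$ is a weak equivalence onto the space of structures in $\CStr(M',\xi')$ that equal $\xi'$ near $p$.
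\end{itemize}
\end{theorem}

\begin{proof}
\emph{Index $0$.} We have $\T(\mathring M')=\T(\mathring M)\times\T(\mathring H^0)$, and the second factor is weakly contractible by Corollary \ref{cor:balls}.

\emph{Index $1$.} Let $D=D\times\{0\}$ be the cocore, and factor the inclusion as
\[\T(\mathring M)\subseteq\T(\mathring M'\setminus D)\subseteq\T(\mathring M').\]
The second inclusion is a weak equivalence by Corollary \ref{cor:cut}. For the first, extend the invariant collar of $M$ by $\partial M\times[0,\infty)$. By construction, $\mathring M'\setminus D$ is identified with an open subset of this extension that contains $\mathring M$ and meets each vertical ray in an initial segment. Its part outside $\mathring M$ comes from the two halves of the handle and the rounding. The field $-\partial_t$, cut off inside $M$, therefore satisfies the hypotheses of Lemma \ref{lem:push}.

\emph{Index $3$.} Since $\mathring M=\mathring M'\setminus H^3$, the first assertion is Lemma \ref{lem:shrink} with $A=H^3$. By \eqref{eq:point} with $k=1$, the intersection $\CStr(M',\xi')\cap\T(\mathring M'\setminus p)$ is a single path component of $\T(\mathring M'\setminus p)$. This gives the second assertion.
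\end{proof}

\end{document}
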